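\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\allowdisplaybreaks

\title{Complex roots of the shrinkage function and the boundary of admissibility for the Normal means problem under unknown scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider admissibility, among all estimators, of equivariant generalized Bayes estimators $(1-\phi(W)/W)X$ of a normal mean vector when the scale is unknown. The prior density of $\mu=\theta/\sigma$ is only assumed to be spherically symmetric and, in the tail, within constant multiples of $\|\mu\|^{2-p}(\log\|\mu\|)^b$. For known variance, and for equivariant competitors, the boundary of admissibility is $b=1$. We show that among all estimators admissibility is governed by the complex roots of $\phi(w)=-1$. For $b<1$, an explicit sum over these roots has a growth index which implies admissibility when negative and inadmissibility when positive. For log-periodic priors the boundary is $b=2\vartheta/\pi$, where $\vartheta$ is the half-angle of the largest asymptotically root-free sector in the right half-plane, and every boundary in $(0,1]$ occurs. We also apply the criterion to a conjecture of Maruyama and Strawderman on SURE-based admissibility.
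\end{abstract}

\section{Introduction}\label{sec:intro}
Let
\begin{equation}\label{eq:model}
X\sim N_p(\theta,\sigma^2I_p),\qquad S\sim\sigma^2\chi^2_n
\end{equation}
be independent, with $p\ge3$, $n\ge1$, and neither $\theta$ nor $\sigma^2$ known. The mean is to be estimated under the loss $\|d-\theta\|^2/\sigma^2$. The estimators which are equivariant under rotations and changes of scale are
\begin{equation}\label{eq:delta}
\delta_\phi(X,S)=\{1-\phi(W)/W\}X,\qquad W=\|X\|^2/S.
\end{equation}
They include the generalized Bayes estimators for the priors
\begin{equation}\label{eq:prior}
G(d\mu)\times d\sigma^2/\sigma^2,\qquad \mu=\theta/\sigma,
\end{equation}
with $G$ spherically symmetric. We ask which of these are admissible among all estimators. The critical tails lie at, and logarithmically above, Stein's harmonic prior $\|\mu\|^{2-p}$.

\begin{definition}
For $b\ge0$, $\cG_b$ is the class of spherically symmetric measures $G$ on $\mathbb{R}^p$ which are finite on bounded sets and which, outside some ball, have a density $g$ with
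\begin{equation}\label{eq:class}
g(\mu)\asymp\|\mu\|^{2-p}(\log\|\mu\|)^b .
\end{equation}
\end{definition}
Here $\asymp$ means that the ratio is bounded away from $0$ and $\infty$. No smoothness or monotonicity of $g$ is assumed.

For known $\sigma^2$, the integral test of \citet{Brown1971} shows that $G\in\cG_b$ gives an admissible estimator if and only if $b\le1$. Thus bounded factors in the prior are irrelevant; see \citet{Roshka2026} for a recent account.

For unknown $\sigma^2$, \citet{MS2017} worked with Stein's unbiased risk estimate (SURE),
\begin{equation}\label{eq:sure}
\widehat R_\phi(w)=p+(n+2)\frac{\{\phi(w)-2c_{p,n}\}\phi(w)}{w}-4\{1+\phi(w)\}\phi'(w),\qquad c_{p,n}=\frac{p-2}{n+2}.
\end{equation}
They call $\delta_\phi$ quasi-admissible if no other estimator \eqref{eq:delta} for which SURE is valid has a SURE that is everywhere at most $\widehat R_\phi$. Under side conditions, one being that $\phi$ has finitely many local extrema, they proved quasi-admissibility when
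\begin{equation}\label{eq:MS}
\phi(w)\ge c_{p,n}-b_0\frac{\beta_\star}{\log w}\ \text{ for all large }w,\qquad \beta_\star=\frac{2(p+n)}{(n+2)^2},
\end{equation}
for some $b_0<1$, and inadmissibility when the reverse inequality holds for some $b_0>1$. They conjectured that a quasi-admissible generalized Bayes estimator satisfying \eqref{eq:MS} with $b_0<1$ is admissible. \citet{MS2020} proved admissibility within the class \eqref{eq:delta} for smooth priors, including some with $0<b<1$. Admissibility among all estimators was established by \citet{MS2021,MS2023} for hierarchical normal priors with tails no heavier than the harmonic prior; see also \citet{MKS2023}. That a nuisance parameter can affect admissibility in delicate ways is known from \citet{Berger1976a,Berger1976b} and \citet{Brown1979}.

These results suggest that the known variance boundary carries over. We show that a different criterion is at work. For $G\in\cG_b$ the function $\phi$ is meromorphic in the half-plane $\re w>0$. Consider there the roots of
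\begin{equation}\label{eq:roots}
1+\phi(w)=0 .
\end{equation}
These are the points at which the coefficient of $\phi'$ in \eqref{eq:sure} vanishes. They are also the zeros of the marginal density of $W$. None of them is real.

\begin{definition}\label{def:index}
Let $b\le1$. Fix $\bar a\in(0,1)$, with $\bar a>b$ if $b<1$. List the distinct roots of \eqref{eq:roots} with $|w|\ge e$ and $0<\arg w\le\pi\bar a/2$ as $w_j=\exp(r_j+i\pi a_j/2)$. With $\lambda(a)=(1+a)/(1-a)$ and $\log0=-\infty$, put
\begin{equation}\label{eq:index}
\Sigma(U)=\sum_{j:\,r_j\le U}r_j^{\,b}\,U^{-(1-b)\lambda(a_j)},\qquad
\cI=\liminf_{U\to\infty}\frac{\log\Sigma(U)}{\log U}.
\end{equation}
\end{definition}

In Section \ref{sec:main} we prove the following for every $G\in\cG_b$.
\begin{description}
\item[Admissibility:] If $b<1$ and $\cI<0$, then $\delta_\phi$ is admissible among all estimators.
\item[Inadmissibility:] If $b\le1$ and $\cI>0$, or if $b>1$, then $\delta_\phi$ is inadmissible.
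\end{description}
For $b<1$ this decides every case except $\cI=0$. For $b\le1$ the estimator is always admissible within the class \eqref{eq:delta}, so the roots measure what is gained by giving up equivariance.

In Section \ref{sec:Bayes} we evaluate $\cI$ for several families of priors. For instance, if $n=10$ and the tail of the prior is
\begin{equation}\label{eq:example}
g(\mu)=\|\mu\|^{2-p}(\log\|\mu\|)^b\left\{1+\tfrac12\cos(8\log\|\mu\|)\right\},
\end{equation}
then the boundary between admissibility and inadmissibility is at $b\approx0.43$. We also find that, for priors in the classes $\cG_b$, the conjecture above is true when $\phi$ has finitely many local extrema. Without that condition it is true for $b_0\le1/2$ and false for $b_0>1/2+2/(n+2)$. Section \ref{sec:cr} contains concluding remarks, and the technical proofs are in the Appendix.

\section{Admissibility}\label{sec:main}
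The main result is Theorem \ref{thm:main}. We first introduce notation and four lemmas. Throughout, $G\in\cG_b$ and
\[
\alpha=n/2+1,\qquad\beta=p/2-1,\qquad\nu=\alpha+\beta,
\]
so that $c_{p,n}=\beta/\alpha$ and $\beta_\star=\nu/\alpha^2$. We use the coordinates
\[
u=\log W,\quad y=\log\|X\|^2,\quad t=\log(2\sigma^2),\quad V=y-t,\quad v=v(\mu)=\log\max(1,\|\mu\|^2/2).
\]
The density of $V$ is $e^Vf_\mu(V)$, where $f_\mu(V)$ is a constant times $e^{\beta V}$ times the average of $\exp(-\|z-\mu\|^2/2)$ over the sphere $\|z\|^2=2e^V$. Put
\begin{equation}\label{eq:q}
K(\tau)=\frac{\exp(-\alpha\tau-e^{-\tau})}{\Gamma(\alpha)},\qquad dM=f_\mu(V)\,G(d\mu)\,dV,\qquad q(u)=\int K(u-V)\,dM .
\end{equation}
The marginal density of $W$ is $(n/2)q(\log w)$. Let $L(u)=e^{\beta u}$ for $u\le0$ and $L(u)=(1+u)^b$ for $u\ge0$. Beyond some $v_0\ge1$, the image of $G$ under $v$ has a density $e^v\ell(v)$, where $\ell(v)$ is a constant times $\|\mu\|^{p-2}g(\mu)$. Thus $\ell\asymp L$ on $[v_0,\infty)$. We set $\ell=0$ below $v_0$.

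\begin{lemma}\label{lem:q}
The function $q$ is analytic in $|\im u|<\pi/2$. Fix $d<\pi/2$.
\begin{enumerate}
\item On the real line, $q\asymp\alpha q+q'\asymp L$. For each $k\ge0$, $|q^{(k)}(u)|\le CL(\re u)$ on $|\im u|\le d$.
\item The zeros of $q$ are bounded away from the real line. Their number in $\{|\re u-s|\le1,\ |\im u|\le d\}$ is bounded uniformly in $s$. For each $\epsilon>0$, $|q(u)|\asymp L(\re u)$ on the set of points of $|\im u|\le d$ at distance at least $\epsilon$ from the zeros.
\item For every $m$, $q-K*\ell$ and its derivative are $O((\re u)^{-m})$ as $\re u\to\infty$ in $|\im u|\le d$.
\end{enumerate}
\end{lemma}
\begin{proof}Section \ref{ap:q} in the Appendix.\end{proof}

Let $\Pi$ be a measure on $(\mu,t)$, always spherically symmetric in $\mu$. Define
\begin{gather}
Q(u,y)=\int f_\mu(y-t)K(u-y+t)\,\Pi(d\mu,dt),\qquad D=\alpha Q+Q_u>0,\label{eq:Q}\\
\cE[Q]=(\alpha q+q')Q_y+\nu(qQ_u-q'Q),\qquad
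\Delta(\Pi)=n\iint\frac{\cE[Q]^2}{(\alpha q+q')^2D}\,du\,dy .\label{eq:Delta}
\end{gather}
Subscripts denote partial derivatives. Let $\bar Q$, $\bar D$ be the integrals of $Q$, $D$ over $y$, and let
\[
\bar\Delta(\Pi)=n\int\frac{\cE[\bar Q]^2}{(\alpha q+q')^2\bar D}\,du .
\]

\begin{lemma}\label{lem:risk}
The generalized Bayes estimator for \eqref{eq:prior} is $\delta_\phi$ with
\begin{equation}\label{eq:phi}
\phi(e^u)=\frac{\beta q(u)-q'(u)}{\alpha q(u)+q'(u)},\qquad 1+\phi(e^u)=\frac{\nu q(u)}{\alpha q(u)+q'(u)},
\end{equation}
and it has bounded risk. If $\Pi$ is finite and $\|\mu\|$ is bounded on its support, then $\Delta(\Pi)$ is the excess of the Bayes risk of $\delta_\phi$ over the minimum among all estimators, and $\bar\Delta(\Pi)$ is the excess over the minimum in the class \eqref{eq:delta}.
\end{lemma}
\begin{proof}Section \ref{ap:risk} in the Appendix.\end{proof}

By \eqref{eq:phi}, the roots of \eqref{eq:roots} are exactly the points $e^u$ with $q(u)=0$. By Lemma \ref{lem:q}, $\inf_ja_j>0$ and $O(U)$ of the $r_j$ are at most $U$. Hence, if $b<a<\bar a$, the roots with $a_j>a$ contribute $O(U^{1+b-(1-b)\lambda(a)})$ to $\Sigma(U)$, a negative power of $U$. For $b<1$ the sign of $\cI$ therefore does not depend on $\bar a$.

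The next lemma is a version of the conditions of \citet{Stein1955} and \citet{Blyth1951}. We call $\Pi$ \emph{discrete} if it is finite and nonzero and $(\|\mu\|,t)$ takes finitely many values under it.

\begin{lemma}\label{lem:SB}\mbox{}
\begin{enumerate}
\item Suppose that $\Delta(\Pi)\ge\int\rho\,d\Pi$ for all discrete $\Pi$, for some function $\rho(\|\mu\|,t)>0$. Then $\delta_\phi$ is inadmissible. If this holds with $\bar\Delta$ in place of $\Delta$, then $\delta_\phi$ is inadmissible within the class \eqref{eq:delta}.
\item Let $\Pi_k=h_k(\mu,t)G(d\mu)dt$, where each $h_k$ is positive and bounded, $|\partial_th_k|\le C_kh_k$, and $\int(1+\|\mu\|^2)^{-1}d\Pi_k<\infty$. Suppose that the $h_k$ are bounded below by a positive constant on a fixed set of positive measure, and that $\Delta(\Pi_k)\to0$. Then $\delta_\phi$ is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}Section \ref{ap:SB} in the Appendix.\end{proof}

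Most of the work lies in the first two parts of the following lemma.

\begin{lemma}\label{lem:key}\mbox{}
\begin{enumerate}
\item If $b\le1$ and $\cI>0$, there is a function $\rho>0$ with $\Delta(\Pi)\ge\int\rho\,d\Pi$ for all discrete $\Pi$.
\item If $b<1$ and $\cI<0$, there is a sequence $\Pi_k$ as in Part 2 of Lemma \ref{lem:SB}.
\item If $b>1$, there is a function $\rho>0$ with $\bar\Delta(\Pi)\ge\int\rho\,d\Pi$ for all discrete $\Pi$.
\item If $b\le1$, there are compactly supported functions $\chi_k\uparrow1$ on $[0,\infty)$ such that the priors $\chi_k(v)^2G(d\mu)$, placed at $t=0$, have $\bar\Delta\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}Sections \ref{ap:lower}, \ref{ap:upper} and \ref{ap:equiv} in the Appendix.\end{proof}

\begin{thm}\label{thm:main}
Let $\delta_\phi$ be the generalized Bayes estimator for \eqref{eq:prior} with $G\in\cG_b$.
\begin{enumerate}
\item {[admissibility]} If $b<1$ and $\cI<0$, then $\delta_\phi$ is admissible among all estimators.
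\item {[inadmissibility]} If $b\le1$ and $\cI>0$, or if $b>1$, then $\delta_\phi$ is inadmissible.
\item {[equivariant competitors]} $\delta_\phi$ is admissible within the class \eqref{eq:delta} if and only if $b\le1$. In that case it is quasi-admissible.
\end{enumerate}
\end{thm}
\begin{proof}
[Parts 1 and 2] Combine Parts 1--3 of Lemma \ref{lem:key} with Lemma \ref{lem:SB}.

[Part 3] For $b>1$ use Part 3 of Lemma \ref{lem:key} and Part 1 of Lemma \ref{lem:SB}. Let $b\le1$, and suppose that an estimator \eqref{eq:delta} has risk nowhere larger than that of $\delta_\phi$ and differs from it on a set of positive measure. By strict convexity of the loss, the average of the two has strictly smaller risk than $\delta_\phi$ everywhere. This contradicts Part 4 of Lemma \ref{lem:key}. Since an inequality between SUREs implies the same inequality between risks, $\delta_\phi$ is also quasi-admissible.
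\end{proof}

\begin{remark}
The following informal account explains the form of $\Sigma(U)$. Put
\begin{equation}\label{eq:kappa}
\kappa(u)=\frac1\nu\left\{\alpha u+\log\frac{q(u)}{q(0)}\right\},\qquad H=\frac Qq,\qquad\text{so that}\qquad\cE[Q]=\nu q^2(H_u+\kappa'H_y).
\end{equation}
A prior with small $\Delta$ must have $H$ close to a function of $y-\kappa(u)$. If that function is spread over an interval of length $T$, cutting it off near $u=U$ costs about $TU^{b-1}$. Were $Q$ unrestricted, this would give the boundary $b=1$. But $Q$ is analytic in $|\im u|<\pi/2$, whereas $\kappa$ has a logarithmic branch point at each zero of $q$. The mismatch at the $j$th zero costs about $r_j^bT^{-\lambda(a_j)}$. The largest affordable $T$ is $U^{1-b}$, and the total cost is then $\Sigma(U)$.
\end{remark}

\section{Generalized Bayes estimators for particular priors}\label{sec:Bayes}
\subsection{Log-periodic priors}
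Let $\varpi$ be a measurable periodic function, bounded away from $0$ and $\infty$, and suppose that, for some constant $C>0$,
\begin{equation}\label{eq:periodic}
g(\mu)=\{C+o(1)\}\|\mu\|^{2-p}(\log\|\mu\|)^b\,\varpi(v)\quad\text{as }\|\mu\|\to\infty .
\end{equation}
Let $a_*$ be the largest $a\in(0,1]$ such that $K*\varpi$ has no zero in $|\im u|<\pi a/2$.

\begin{thm}[Boundary for log-periodic priors]\label{thm:periodic}\mbox{}
\begin{enumerate}
\item The generalized Bayes estimator is admissible if $b<a_*$ and inadmissible if $b>a_*$.
\item For $\varpi(v)=1+\varepsilon\cos(\xi v)$, with $0<\varepsilon<1$ and $\xi>0$,
\begin{equation}\label{eq:astar}
a_*=\min\left\{1,\ \frac{2}{\pi\xi}\operatorname{arccosh}\frac{\Gamma(\alpha)}{\varepsilon|\Gamma(\alpha+i\xi)|}\right\}.
\end{equation}
\item For all $p$ and $n$, every number in $(0,1]$ equals $a_*$ for some $\varpi$.
\end{enumerate}
\end{thm}
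\begin{proof}
[Part 1] By Part 3 of Lemma \ref{lem:q}, there is $C'>0$ such that $q(u)/u^b-C'(K*\varpi)(u)\to0$ as $\re u\to\infty$, uniformly in closed substrips. If $b<a_*$, take $\bar a\in(b,a_*)$. Then there are finitely many $w_j$, and $\cI\le-(1-b)<0$. If $a_*<b\le1$, take $\bar a>a_*$. By periodicity $K*\varpi$ has a zero with imaginary part $\pi a_*/2$. By Hurwitz's theorem its translates by periods are eventually approximated by zeros of $q$. Hence $\cI\ge1+b-(1-b)\lambda(a_*)>0$. The case $b>1$ is in Theorem \ref{thm:main}.

[Part 2] The Fourier transform of $K$ is $\widehat K(\xi)=\Gamma(\alpha+i\xi)/\Gamma(\alpha)$. So $K*\varpi$ is a real translate of $1+\varepsilon|\widehat K(\xi)|\cos(\xi u)$, whose zeros satisfy $\varepsilon|\widehat K(\xi)|\cosh(\xi\im u)=1$.

[Part 3] For $B>1$, the function
\[
K(u)+BK(u-\log2)=K(u)\{1+2^\alpha B\exp(-e^{-u})\}
\]
vanishes where $e^{-u}=\log(2^\alpha B)+i\pi$. This zero is arbitrarily close to the real line for large $B$. The function is the locally uniform limit of $K*\varpi_k$, where $\varpi_k$ has period $2k$ and equals $k^{-1}+k1_{[0,1/k]}+Bk1_{[\log2,\log2+1/k]}$ on $[-k,k)$. So $a_*$ can be arbitrarily small. By Hurwitz's theorem and periodicity, $a_*$ is continuous along the segment from the constant function $1$ to $\varpi_k$, and it equals $1$ at the first endpoint.
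\end{proof}

\begin{remark}\label{rem:minimax}
For \eqref{eq:example} we have $\alpha=6$, $\varepsilon=1/2$ and $\xi=4$, and \eqref{eq:astar} gives $a_*\approx0.434$. More generally, $|\Gamma(\alpha+i\xi)|\cosh(\pi\xi/2)\to\infty$ by Stirling's formula. Hence $a_*<1$ for every $\varepsilon>0$ once $\xi$ is large. In Section \ref{ap:minimax} we show that
\begin{equation}\label{eq:minimaxprior}
g(\mu)=\|\mu\|^{2-p}(1+\varepsilon v)^b\{1+\varepsilon\cos(\xi v)\}
\end{equation}
gives a minimax estimator for all small $\varepsilon$, uniformly in $\xi$ and $b\in[0,1]$. For $a_*<b\le1$ this minimax estimator is inadmissible, although it is admissible within the class \eqref{eq:delta} and the same $g$ gives an admissible estimator for known variance.
\end{remark}

\subsection{The SURE boundary}
We now turn to condition \eqref{eq:MS}. By \eqref{eq:phi}, with $l=q'/q$,
\begin{equation}\label{eq:l}
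c_{p,n}-\phi(e^u)=\beta_\star\frac{l(u)}{1+l(u)/\alpha}.
\end{equation}
Thus \eqref{eq:MS} implies $l(u)\le b_0/u+O(u^{-2})$, and hence $b\le b_0$. Conversely, \eqref{eq:MS} holds if $l(u)\le b_0/u$ for large $u$.

\begin{thm}[Admissibility]\label{thm:ad}
Let $G\in\cG_b$. The generalized Bayes estimator is admissible in each of the following cases.
\begin{enumerate}
\item $b=0$.
\item $b<1$ and $\phi(w)$ has a limit as $w\to\infty$.
\item Condition \eqref{eq:MS} holds with $b_0\le1/2$.
\end{enumerate}
\end{thm}

\begin{thm}[Inadmissibility]\label{thm:inad}
Let $n\ge3$ and $1/2+2/(n+2)<b_0<1$. There are $b<b_0$ and $G\in\cG_b$ such that the generalized Bayes estimator satisfies \eqref{eq:MS} and is quasi-admissible, but is inadmissible.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:ad}]
We may assume that there are roots $w_j$, since otherwise $\cI=-\infty$. Let $a_0=\inf_ja_j>0$, so that $\lambda(a_0)>1$. In Case 1, $\cI\le1-\lambda(a_0)<0$.

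For the other cases we note that
\begin{equation}\label{eq:variation}
\inf_j\int_{r_j-1}^{r_j+1}|l(u)|\,du>0 .
\end{equation}
Indeed, otherwise a subsequence of the normal family $q(r_j+\cdot)/q(r_j)$ would converge to a function equal to $1$ on $[-1,1]$, hence identically $1$, and yet having a zero.

In Case 2, $l$ has a limit, which is $0$ because $q\asymp L$. By \eqref{eq:variation} there are finitely many $w_j$, so $\cI<0$. In Case 3, $b\le1/2$ and $l(u)\le C/u$ for $u\ge1$. Since $q\asymp L$, this gives $\int_1^U|l|=O(\log U)$. By \eqref{eq:variation} and Lemma \ref{lem:q}, only $O(\log U)$ of the $r_j$ are at most $U$. Hence $\cI\le b-(1-b)\lambda(a_0)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inad}]
Since $b_0>1/2+1/\alpha$, we can choose $a>2/\alpha$ and $b$, $b_1$ with $(1+a)/2<b<b_1<b_0$. For $0<\eta<1$ put
\[
q_\eta(u)=\eta+\frac{1-\eta}{\Gamma(\alpha)}\int_0^{e^{-u}}x^{\alpha-1}e^{-x}\,dx .
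\]
This is the convolution of $K$ with the function equal to $1$ on $(-\infty,0)$ and $\eta$ on $[0,\infty)$. If $e^{-\alpha u_\eta}=\eta\Gamma(\alpha+1)$, then $q_\eta(u_\eta+u)/\eta\to1+e^{-\alpha u}$ as $\eta\to0$. The limit vanishes at $i\pi/\alpha$. So we can fix $\eta$ such that $q_\eta$ has a zero with $0<\im u<\pi a/2$.

Define $B>1$ by $B^{b_1-b}=1/\eta$. Let $G$ have no mass on $v<1$, and let
\[
\ell(v)=v^{b_1}\eta^k\qquad\text{for }B^k\le v<B^{k+1},\ k=0,1,\dots .
\]
Then $\ell(v)\asymp v^b$, so $G\in\cG_b$. All jumps of $\ell$ in $(1,\infty)$ are downward, and therefore
\[
(K*\ell)'(u)\le K(u-1)+b_1\int_1^\infty K(u-v)\frac{\ell(v)}v\,dv=\frac{b_1+o(1)}{u}(K*\ell)(u).
\]
By Part 3 of Lemma \ref{lem:q}, $l(u)\le b_0/u$ for large $u$, so \eqref{eq:MS} holds.

The same lemma gives $q(B^k+\cdot)/\ell(B^k-)\to q_\eta$ locally uniformly. For each large $k$ there is thus a root with $r_j=B^k+O(1)$ and $a_j<a$. Hence $\cI\ge b-(1-b)\lambda(a)$, which is positive because $b>(1+a)/2$. Parts 2 and 3 of Theorem \ref{thm:main} complete the proof.
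\end{proof}

\begin{remark}
A bounded $\phi$ with finitely many local extrema has a limit. So Case 2 of Theorem \ref{thm:ad} confirms the conjecture of \citet{MS2017} under their side condition, for priors in the classes $\cG_b$. The estimator of Theorem \ref{thm:inad} necessarily violates that condition.
\end{remark}

\section{Concluding remark}\label{sec:cr}
We have given a criterion for admissibility among all estimators under unknown scale, for priors comparable to $\|\mu\|^{2-p}(\log\|\mu\|)^b$. Every such prior gives an admissible estimator when $b=0$, and none does when $b>1$. For each $0<b<1$ both outcomes occur, and they are separated by the sign of an index computed from the complex roots of $\phi(w)=-1$. In this range the size of the tail does not determine admissibility, in contrast with the known variance case.

We have not decided the case $\cI=0$, and for $b=1$ we have only a condition for inadmissibility. Our admissibility proof uses the lower bound in \eqref{eq:class}, so it does not cover priors whose support has gaps in the tail. The inadmissibility proof shows that a better estimator exists but does not exhibit one.

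\appendix
\section{Proofs}
We write $u_\pm=\max(\pm u,0)$, $\tau=u-V$ and $\zeta=V-v$. Constants $C$ may depend on $p$, $n$, $G$, $\bar a$ and on auxiliary parameters that have been fixed. Constants $c_1$ depend only on $\bar a$ and $b$. Both may change from line to line. We often use the identity $\alpha K+K'=e^{-\tau}K$.

\subsection{Proof of Lemma \ref{lem:q}}\label{ap:q}
For each $m\ge0$, \eqref{eq:class} gives
\[
\int(1+\|z-\mu\|)^me^{-\|z-\mu\|^2/2}G(d\mu)\asymp(1+\|z\|)^{2-p}\{\log(2+\|z\|)\}^b .
\]
The lower bound persists if the integral is restricted to $\|z-\mu\|\le C_0$ with $C_0$ large. As $v(\cdot)$ is Lipschitz, $|\zeta|\le V_-+C\|z-\mu\|$ when $\|z\|^2=2e^V$. Hence
\[
\int(1+|\zeta|)^mf_\mu(V)G(d\mu)\le CL(V)(1+V_-)^m .
\]
Let $\tilde K(\tau)$ be any of $e^{\pm\tau}K(\tau)$ or $|K^{(k)}(\tau+i\eta)|$ with $|\eta|\le d$. It decays exponentially as $\tau\to\infty$, and faster than any exponential as $\tau\to-\infty$. Also $L(V)\le L(u)e^{(\beta+b)\tau_-}$. Therefore, for real $u$,
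\begin{gather}
\int\tilde K(\tau)(1+|\tau|+|\zeta|)^m\,dM\le CL(u)(1+u_-)^m,\label{eq:mom}\\
M\{|\tau|\le1,\ |\zeta|\le u_-+C\}\ge L(u)/C .\label{eq:low}
\end{gather}
Analyticity and Part 1 follow.

By Part 1, the functions $q(s+\cdot)/L(s)$, $s\in\mathbb{R}$, form a normal family on the strip, and each of their limits is positive on the real line. Each assertion of Part 2 follows from Hurwitz's theorem by passing to a convergent subsequence.

For Part 3, let $E_v$ be expectation over $\zeta$ when $\|\mu\|^2=2e^v$, $v\ge1$. Thus $e^\zeta=\|Z\|^2/\|\mu\|^2$ with $Z\sim N_p(\mu,I_p)$. Then
\begin{equation}\label{eq:zeta}
E_v[|\zeta|(1+|\zeta|)^m(1+e^{-\zeta})]\le Ce^{-v/2}.
\end{equation}
To see this, use $|\zeta|\le C\|Z-\mu\|/\|\mu\|$ on $\|Z-\mu\|\le\|\mu\|/2$. On the complement use the Gaussian tail and the local integrability of $\|z\|^{-2}|\log\|z\||^{m+1}$ for $p\ge3$. The set $v<v_0$ contributes $O(e^{-\alpha\re u})$ to $q$, and the rest is
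\[
\int E_v[e^{-\zeta}K(u-v-\zeta)]\,\ell(v)\,dv .
\]
By the mean value theorem and \eqref{eq:zeta}, this differs from $(K*\ell)(u)$ by at most $C\int e^{-v/2}\ell(v)(1+|\re u-v|)^{-m}dv=O((\re u)^{-m})$. Cauchy's estimate handles the derivative.

\subsection{Proof of Lemma \ref{lem:risk}}\label{ap:risk}
By convexity of the loss and symmetry of $\Pi$, it suffices to minimize over rotation equivariant estimators $\{1-\psi(u,y)e^{-u}\}X$. With $Z=X/\sigma$, the loss of such an estimator is
\[
\|Z-\mu\|^2-2\psi e^{-u}Z^{\top}(Z-\mu)+2\psi^2e^{V-2u}.
\]
The density of $(u,y)$ is $(n/2)e^uf_\mu(V)K(\tau)$. Differentiating the normal density radially gives $E[Z^\top(Z-\mu)\mid V]=2(\beta-f_\mu'/f_\mu)$. For $Q=f_\mu(V)K(\tau)$ we have $D=f_\mu e^{-\tau}K$ and $Q_u+Q_y=f_\mu'K$. By linearity in $\Pi$, the Bayes risk is
\begin{equation}\label{eq:bayesrisk}
p\int d\Pi+n\iint\{\psi^2D-2\psi(\beta Q-Q_u-Q_y)\}\,du\,dy .
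\end{equation}
The integrand is minimized at $\psi_\Pi=(\beta Q-Q_u-Q_y)/D$. For the prior \eqref{eq:prior} we have $Q=q$, which gives \eqref{eq:phi}. By Lemma \ref{lem:q}, $\phi$ is bounded. Every bounded $\psi$ has bounded risk because $p\ge3$. The excess Bayes risk of $\delta_\phi$ is $n\iint(\phi-\psi_\Pi)^2D$, and $(\phi-\psi_\Pi)D=\cE[Q]/(\alpha q+q')$. For the class \eqref{eq:delta}, integrate over $y$ in \eqref{eq:bayesrisk} before minimizing.

\subsection{Proof of Lemma \ref{lem:SB}}\label{ap:SB}
\subsubsection{Part 1}
Write $R(\psi)$ for the risk function of $\{1-\psi(u,y)e^{-u}\}X$. Given finitely many values of $(\|\mu\|,t)$, we claim that some bounded $\psi$ satisfies $R(\psi)\le R(\phi)-\rho/2$ at all of them. If not, the separating hyperplane theorem gives a discrete $\Pi$ with $\int R(\psi)d\Pi\ge\int\{R(\phi)-\rho/2\}d\Pi$ for all bounded $\psi$. Truncations of $\psi_\Pi$ approach the minimum Bayes risk. Hence $\Delta(\Pi)\le\frac12\int\rho\,d\Pi$, a contradiction.

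Now regard these estimators as a closed subspace of $L^2$ of the sampling distribution at one fixed parameter point. For each parameter point, the set $\{R(\psi)\le R(\phi)-\rho/2\}$ is convex. It is closed by Fatou's lemma, since the sampling distributions are equivalent. The set belonging to the fixed point is bounded, hence weakly compact. By the finite intersection property the sets have a common element, which dominates $\delta_\phi$. The same argument with $\psi=\psi(u)$ applies to $\bar\Delta$.

\subsubsection{Part 2}
For $\Pi=h\,G(d\mu)dt$ we have
\begin{equation}\label{eq:Qh}
Q(u,y)=\int h(\mu,y-V)K(\tau)\,dM,\qquad D(u,y)=\int h(\mu,y-V)e^{-\tau}K(\tau)\,dM .
\end{equation}
Take $h=h_k$, and let $\Pi_{k,r}$ be the restriction of $\Pi_k$ to $\|\mu\|\le r$, a finite measure. By $|\partial_th|\le C_kh$ and the Cauchy--Schwarz inequality, the integrand of $\Delta(\Pi_{k,r})$ is at most a constant, independent of $r$, times
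\[
\int h(\mu,y-V)\,e^{\tau}(1+e^{-\tau})^2K(\tau)\,dM .
\]
This is integrable in $(u,y)$, because $\alpha>1$ and $\int f_\mu(V)dV=2E\|Z\|^{-2}\le C/(1+\|\mu\|^2)$. So $\Delta(\Pi_{k,r})\to\Delta(\Pi_k)$ as $r\to\infty$, and $\Delta(\Pi_{k,r_k})\to0$ for suitable $r_k\to\infty$.

If some estimator dominated $\delta_\phi$, its average with $\delta_\phi$ would have strictly smaller risk than $\delta_\phi$ everywhere. By Lemma \ref{lem:risk} and the lower bound on $h_k$, $\Delta(\Pi_{k,r_k})$ would then be bounded away from $0$.

\subsection{Two lemmas on analytic functions}
Let $\mathcal{Q}(\Lambda,d)$ be the rectangle $|\re u|\le\Lambda$, $|\im u|\le d$. The first lemma is a form of the classical two-constants theorem \citep[see][Chapter 4]{Ransford1995}.

\begin{lemma}\label{lem:two}
For $0<\epsilon<1/4$ there are $\Lambda\ge2$, $d\in(\pi/2-\epsilon,\pi/2)$ and $C$ with the following property. If $F$ is analytic on $\mathcal{Q}(\Lambda,d)$, $|F|\le1$ there, and $\int_{-\Lambda}^\Lambda|F|\le\eta\le1$, then
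\[
|F(u)|\le C\eta^{1-2|\im u|/\pi-\epsilon}\quad\text{on }\mathcal{Q}(1,\pi/2-\epsilon).
\]
\end{lemma}
\begin{proof}
By Cauchy's estimates and Taylor approximation on intervals of length $x\le1$, we have $|F|\le C_k(\eta/x+x^k)$ on $[-\Lambda+1,\Lambda-1]$. Taking $x=\eta^{1/(k+1)}$ gives $|F|\le C\eta^{k/(k+1)}$ there. The harmonic function
\[
P(u)=1-\frac{\im u}{d}-\frac{\re(u^2)+d^2}{(\Lambda-1)^2}
\]
is at most $1$ on the bottom of the rectangle $|\re u|\le\Lambda-1$, $0\le\im u\le d$, and at most $0$ on its other sides. By the maximum principle, $|F|\le C\eta^{Pk/(k+1)}$ in this rectangle. Take $k$ and $\Lambda$ large and $d$ close to $\pi/2$. The lower half is symmetric.
\end{proof}

The second lemma gives an approximate inverse of convolution with $K$. Fix a smooth even function with values in $[0,1]$, equal to $1$ on $[-1/2,1/2]$ and to $0$ outside $[-3/4,3/4]$. Let $\vartheta_\Lambda(u)$ be $e^{-u^2}$ times this function evaluated at $u/\Lambda$, normalized to have integral $1$.

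\begin{lemma}\label{lem:dec}
Fix an integer $m\ge2$ and let $d$ range over a compact subinterval of $(0,\pi/2)$. Let $\Lambda$ be large and $1\le\Omega\le m\log\Lambda$. Suppose that $F$ is analytic on $\mathcal{Q}(\Lambda,d)$, real on the real line, and bounded by $1$. There is a real function $P$, obtained from $F$ by a linear integral operator, such that on the real line
\begin{gather*}
|P(v)|\le Ce^{(\pi/2-d)\Omega}(1+|v|)^{-m},\\
|(K*P-\vartheta_\Lambda F)^{(k)}(u)|\le C\Omega e^{-d\Omega}(1+|u|)^{-m},\qquad k=0,1 .
\end{gather*}
The constant $C$ does not depend on $F$, $d$, $\Lambda$ or $\Omega$.
\end{lemma}
\begin{proof}
Let $\widehat F_0$ be the Fourier transform of $\vartheta_\Lambda F$, and let $0\le k\le m$. In the integral for $\widehat F_0^{(k)}(\xi)$, move the part over $[-\Lambda/2,\Lambda/2]$ to the line $\im u=-d\operatorname{sgn}\xi$. The vertical sides and the remaining part are $O(\Lambda^me^{-\Lambda^2/4})$. Hence $|\widehat F_0^{(k)}(\xi)|\le Ce^{-d|\xi|}$ for $|\xi|\le\Lambda$. For $|\xi|>\Lambda$, integration by parts and Cauchy's estimates give the bound $C|\xi|^{-2m-2}$.

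By Stirling's formula and Cauchy's estimates, $1/\widehat K=\Gamma(\alpha)/\Gamma(\alpha+i\xi)$ and its first $m$ derivatives are $O(e^{\pi|\xi|/2})$. Let $J$ be an even cutoff, equal to $1$ on $[-\Omega,\Omega]$ and to $0$ outside $[-\Omega-1,\Omega+1]$, with derivatives bounded independently of $\Omega$. Put $\widehat P=J\widehat F_0/\widehat K$. The first $m$ derivatives of $\widehat P$, including that of order zero, have $L^1$ norm $O(e^{(\pi/2-d)\Omega})$. Those of $(1-J)\widehat F_0$ and $\xi(1-J)\widehat F_0$ have $L^1$ norm $O(\Omega e^{-d\Omega}+\Lambda^{-2m})$, and $\Lambda^{-2m}\le e^{-d\Omega}$. Fourier inversion gives both bounds.
\end{proof}

\subsection{Proof of Part 1 of Lemma \ref{lem:key}}\label{ap:lower}
Fix a small $\epsilon<(1-\bar a)/4$, and take $\Lambda$ and $d$ from Lemma \ref{lem:two}. Let $\gamma_T$ be the $N(0,T^2)$ density. For a discrete $\Pi$, with $H$ and $\kappa$ as in \eqref{eq:kappa}, put
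\[
\mathcal{S}=\sup_y\{\gamma_{T_0}*H(0,\cdot)\}(y)\in(0,\infty).
\]
We show that $\Delta(\Pi)\ge\mathcal{S}$ if $T_0$ is a sufficiently large constant. This suffices, because $\{\gamma_{T_0}*H(0,\cdot)\}(0)$ is the $\Pi$-integral of a positive function $\rho$.

Suppose to the contrary that, after rescaling $\Pi$, $\Delta(\Pi)<\mathcal{S}=1$. Then
\begin{equation}\label{eq:J}
J(u)=\frac1{L(u)^2}\int\frac{\cE^2}{D}\,dy\quad\text{satisfies}\quad\int J(u)\,du\le C,
\end{equation}
where $\cE=\cE[Q]$. Fix $T\ge T_0$ and $y_0\in\mathbb{R}$, and put
\[
\omega(y)=\frac1{1+(y-y_0)^2/T^2},\qquad\Psi(y)=\gamma_1'\Big(\frac{y-y_0}T\Big).
\]
Then $|\Psi^{(k)}|\le CT^{-k}\omega$ and $|\omega'|\le\omega$. No constant below depends on $\Pi$, $T_0$, $T$ or $y_0$. Since $\Pi$ is discrete, $Q$ and its derivatives decay exponentially in $y$, locally uniformly in the strip. This justifies the integrations by parts.

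\subsubsection{Transport along the real line}
For $u\ge0$ define
\[
A(u)=\int H\,\omega(y-\kappa(u))\,dy,\quad B(u)=\frac1{L^2}\int|\cE|\,\omega(y-\kappa(u))\,dy,\quad Y(u)=\int H\,\Psi'(y-\kappa(u))\,dy .
\]
As $\mathcal{S}=1$, the integral of $H(0,\cdot)$ over any interval of length $T_0$ is at most $CT_0$. Hence $A(0)\le CT$. By \eqref{eq:kappa},
\[
|A'|\le CB,\qquad|Y'|\le CB/T .
\]
Since $\kappa'$ is bounded,
\[
\int D\,\omega(y-\kappa)\,dy=\alpha qA+(qA)'+\kappa'\int Q\,\omega'(y-\kappa)\,dy\le CL(A+B).
\]
The Cauchy--Schwarz inequality gives $B^2\le CJ(A+B)/L$, and so
\begin{equation}\label{eq:B}
B\le C\{(JA/L)^{1/2}+J/L\}.
\end{equation}

Let $\cL(U)=\int_0^Udu/L(u)$, and choose $U$ with $\cL(U)=T^{1-\epsilon}$. This is possible because $b\le1$. Let $\Lambda_0=\Lambda+2-\log\cos d'$, where $d'=(d+\pi/2)/2$. Let $A^*$ be the maximum of $A$ on $[0,U+\Lambda_0]$. By \eqref{eq:J}, \eqref{eq:B} and $L\ge1$,
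\[
\int_0^{U+\Lambda_0}B\le C\{(A^*T^{1-\epsilon})^{1/2}+1\}.
\]
Since $A^*\le A(0)+C\int B$, we conclude that
\begin{equation}\label{eq:transport}
A(u)\le CT,\qquad|Y(u)-Y(0)|\le CT^{-\epsilon/2},\qquad0\le u\le U+\Lambda_0 .
\end{equation}

\subsubsection{The cost of one root}
Consider a root with $\Lambda_0\le r_j\le U$. Put $L_j=L(r_j)$, $\Psi_j(y)=\Psi(y-\kappa(r_j))$, $\omega_j(y)=\omega(y-\kappa(r_j))$, and
\[
J_j=\int_{r_j-\Lambda}^{r_j+\Lambda}J(u)\,du,\qquad\eta_j=\Big(\frac{J_j}{L_jT}\Big)^{1/2}.
\]
For large $T_0$ we have $\eta_j\le1$. From the formula for $K$ and the positivity of $\Pi$,
\begin{equation}\label{eq:complex}
|Q(u,y)|\le(\cos\im u)^{-\alpha}\,Q(\re u-\log\cos\im u,\,y).
\end{equation}
For real $u$ within $\Lambda_0$ of $r_j$ we have $\omega_j(y)\asymp\omega(y-\kappa(u))$. So \eqref{eq:transport} and \eqref{eq:complex} give
\begin{equation}\label{eq:mass}
\int|Q(u,y)|\,\omega_j(y)\,dy\le CL_jT\quad\text{on }r_j+\mathcal{Q}(\Lambda+1,d').
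\end{equation}

For $k=0,1$, let $F_k(u)=\int\cE\,\Psi_j^{(k)}dy$, an analytic function. Integrate the term containing $Q_y$ by parts, and use Cauchy's estimate for the term containing $Q_u$. Then \eqref{eq:mass} gives $|F_k|\le CL_j^2T^{1-k}$ on $r_j+\mathcal{Q}(\Lambda,d)$. On the real line, \eqref{eq:B} and \eqref{eq:transport} give
\[
\int_{r_j-\Lambda}^{r_j+\Lambda}|F_k|\le CL_j^2T^{-k}\int_{r_j-\Lambda}^{r_j+\Lambda}B\le CL_j^2T^{1-k}\eta_j .
\]

Let $\Gamma$ be the positively oriented boundary of the rectangle $|\re u-r_j|\le x$, $0\le\im u\le\pi a_j/2+x$. By Part 2 of Lemma \ref{lem:q} and the pigeonhole principle, we can choose $x\in[\epsilon/2,\epsilon]$ so that $\Gamma$ is at distance at least $1/C$ from all zeros of $q$. On $\Gamma$ we then have $|q|\asymp L_j$ and $|\kappa'|\le C$, where $\kappa'=(\alpha+q'/q)/\nu$ is single-valued. By Lemma \ref{lem:two},
\[
|F_k/q^2|\le CT^{1-k}\eta_j^{1-a_j-2\epsilon}\quad\text{on }\Gamma .
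\]

The functions $I_k(u)=\int H\Psi_j^{(k)}dy$ are analytic near $\Gamma$. They satisfy $I_1(r_j)=Y(r_j)$ and, by \eqref{eq:mass}, $|I_2|\le C/T$ on $\Gamma$. By \eqref{eq:kappa},
\begin{equation}\label{eq:ode}
I_k'=\kappa'I_{k+1}+\frac{F_k}{\nu q^2},\qquad k=0,1 .
\end{equation}
The case $k=1$ shows that $I_1=Y(r_j)+O(T^{-1}+\eta_j^{1-a_j-2\epsilon})$ on $\Gamma$. Now integrate the case $k=0$ around $\Gamma$. The left side gives $0$. By the argument principle, $\oint_\Gamma\kappa'du$ is $2\pi i/\nu$ times the number of enclosed zeros, which is at least one. Hence $|Y(r_j)|\le C(T^{-1}+T\eta_j^{1-a_j-2\epsilon})$. With \eqref{eq:transport} we obtain
\begin{equation}\label{eq:Y0}
|Y(0)|\le C_1\big(T^{-\epsilon/2}+T\eta_j^{1-a_j-2\epsilon}\big).
\end{equation}

\subsubsection{Summation over roots and scales}
Suppose that $|Y(0)|>2C_1T^{-\epsilon/2}$. By \eqref{eq:Y0}, every root with $\Lambda_0\le r_j\le U$ satisfies
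\[
J_j=L_jT\eta_j^2\ge r_j^b\,T^{1-(2+\epsilon)/(1-a_j-2\epsilon)}\ge r_j^b\,T^{-\lambda(a_j)-c_1\epsilon}.
\]
Here $T^{1-\epsilon}\asymp U^{1-b}$ if $b<1$, and $T^{1-\epsilon}=\log(1+U)$ if $b=1$. In both cases, for large $T$,
\[
\sum_jJ_j\ge C^{-1}U^{-c_1\epsilon}\{\Sigma(U)-C\}.
\]
The intervals $[r_j-\Lambda,r_j+\Lambda]$ have bounded overlap, so the left side is bounded by \eqref{eq:J}. If $\epsilon$ was chosen with $c_1\epsilon<\cI$, the right side tends to infinity with $T$. Thus, once $T_0$ is large, $|Y(0)|\le2C_1T^{-\epsilon/2}$ for all $T\ge T_0$ and all $y_0$.

Finally, $Y(0)=T\partial_T\{\gamma_T*H(0,\cdot)\}(y_0)$, and $\gamma_T*H(0,\cdot)\to0$ as $T\to\infty$ because $H(0,\cdot)$ is integrable. Therefore
\[
1=\mathcal{S}\le2C_1\int_{T_0}^\infty T^{-1-\epsilon/2}\,dT,
\]
which is false for large $T_0$.

\subsection{Proof of Part 2 of Lemma \ref{lem:key}}\label{ap:upper}
Fix a small $\epsilon>0$, less than $(1-b)/5$, $\bar a/2$ and $\inf_ja_j/2$. Then fix an integer $B\ge2/\epsilon$, and then a sufficiently large integer $m\ge2B+4+2/\epsilon$. For large $U$ put
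\[
T=U^{1-b-2\epsilon},\qquad U_1=U^{1-\epsilon},\qquad\Lambda=U^\epsilon,
\]
so that $\Lambda^2\le TU^{-\epsilon}$ and $T\le U_1$. No constant below depends on $U$. For a function $F(u,y)$ write $[F]=|F|+|F_u|+|F_y|$. Then $|\cE[F]|\le CL\,[F]$ on the real line.

\subsubsection{A first prior}
Let
\[
\chi(u)=(1+u^2/U_1^2)^{-B},\qquad\omega(y)=(1+y^2/T^2)^{-1},\qquad\Phi(u,y)=\chi(u)\,\omega(y-\alpha u/\nu).
\]
Each derivative of $\Phi$ is $O(\Phi/T)$. Shifts of size $O(T)$ change $\Phi$ by a bounded factor, and in general
\[
\Phi(u',y')\le C\Phi(u,y)(1+|u-u'|+|y-y'|)^{2B+2}.
\]
The upper bounds remain valid for arguments with imaginary parts at most $T/4$, with real parts on the right side.

Take $h_0(\mu,t)=\Phi(v,t+v)$. By \eqref{eq:Qh} the corresponding $Q$ is $Q_0=\int\Phi(v,y-\zeta)K(\tau)\,dM$. Apply the mean value theorem to $\Phi(v,y-\zeta)-\Phi(u,y)$ and use \eqref{eq:mom}. With \eqref{eq:low} this gives
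\begin{equation}\label{eq:Q0}
[Q_0-q\Phi]\le CT^{-1}L\Phi\,(1+u_-)^{2B+3},\qquad D_0\ge C^{-1}L\Phi\,(1+u_-)^{-2B-2}.
\end{equation}
In the same way, for $\re u\ge0$, $|\im u|\le\pi\bar a/2$ and $k\le2$,
\begin{equation}\label{eq:Q0c}
|\partial_y^k(Q_0-q\Phi)(u,y)|\le CT^{-1}L(\re u)\Phi(\re u,y).
\end{equation}

We would like to replace $Q_0$ by
\[
Q^*(u,y)=q(u)\chi(u)\,\omega(y-\kappa(u)),\qquad\text{for which}\qquad\cE[Q^*]=\nu q^2\chi'\,\omega(y-\kappa).
\]
Put $\Xi=Q^*-Q_0$. For $0\le u\le U$ we have $\kappa(u)-\alpha u/\nu=O(\log U)$, and hence
\begin{equation}\label{eq:Xi}
[\Xi]\le CT^{-1}(\log U)L\Phi,\qquad|\cE[Q^*]|\le CL^2\Phi/U_1 .
\end{equation}

\subsubsection{The correction}
For $s\in I=[3\Lambda,U/2]$, let $a(s)$ be the smallest of $\bar a$ and the $a_j$ with $|r_j-s|\le2\Lambda$. Define step functions $d(s)$ and $\Omega(s)$ by
\[
d(s)=\frac\pi2\{a(s)-\epsilon\},\qquad e^{\{\pi/2-d(s)\}\Omega(s)}=T^{1-\epsilon}.
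\]
Then $1\le\Omega(s)\le m\log\Lambda$, provided $m$ was chosen large enough, and
\begin{equation}\label{eq:exponent}
T^{-1}e^{-2d(s)\Omega(s)}\le T^{-\lambda(a(s))+c_1\epsilon}.
\end{equation}

The rectangle $s+\mathcal{Q}(\Lambda,d(s))$ is at distance at least $\epsilon$ from the zeros of $q$. So $\kappa$ is analytic there and, by Lemma \ref{lem:q}, $\kappa(u)-\alpha u/\nu=O(\log U)$. By \eqref{eq:Q0c}, on this rectangle
\[
|\partial_y^k\Xi(u,y)|\le CT^{-1}(\log U)L(s)\Phi(s,y),\qquad k\le2 .
\]
Apply Lemma \ref{lem:dec} to $\Xi(s+\cdot,y)$, with $d(s)$ and $\Omega(s)$, and call the result $P_s(\cdot,y)$. The construction commutes with $\partial_y$. Put
\[
P(v,y)=1_{\{v\ge\Lambda\}}\int_IP_s(v-s,y)\,ds .
\]
We repeatedly use
\begin{equation}\label{eq:moderate}
L(s)\Phi(s,y)\le CL(u)\Phi(u,y)(1+|u-s|)^{2B+3},\qquad s,u\ge0 .
\end{equation}
The first bound of Lemma \ref{lem:dec} gives
\begin{equation}\label{eq:P}
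|\partial_y^kP(v,y)|\le CT^{-\epsilon}(\log U)L(v)\Phi(v,y),\qquad k\le2 .
\end{equation}

Our prior is $\Pi=h\,G(d\mu)dt$, where
\[
h=h_0+h_1,\qquad h_1(\mu,t)=P(v,t+v)/\ell(v),
\]
with $h_1=0$ for $v<\Lambda$. Since $\ell\asymp L$, \eqref{eq:P} gives $|h_1|+|\partial_th_1|\le h_0/2$ for large $U$. Hence $h_0/2\le h\le3h_0/2$, $|\partial_th|\le Ch$ and $D\ge D_0/2$. Moreover $\int(1+\|\mu\|^2)^{-1}d\Pi\le CT\int_0^\infty L\chi<\infty$, and $h_0\to1$ uniformly on compact sets. It remains to show that $\Delta(\Pi)\to0$ along a sequence of values of $U$.

\subsubsection{The resulting marginal}
We have $Q=Q_0+Q_1$, where
\[
Q_1(u,y)=\int h_1(\mu,y-V)K(\tau)\,dM=\int_\Lambda^\infty E_v[P(v,y-\zeta)e^{-\zeta}K(u-v-\zeta)]\,dv .
\]

Let $u\le0$. On the support of $h_1$ we have $|\tau|+|\zeta|\ge v-u\ge\Lambda$. Inserting the factor $\{(|\tau|+|\zeta|)/\Lambda\}^m\ge1$ in the first expression and using \eqref{eq:mom}, we get
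\begin{equation}\label{eq:neg}
[Q_1]\le C\Lambda^{-m}L\Phi\,(1+u_-)^{2B+2+m}.
\end{equation}

Let $u\ge0$. We make three approximations, with convolutions taken in the first variable.
\begin{enumerate}
\item By the mean value theorem, \eqref{eq:zeta}, \eqref{eq:moderate} and \eqref{eq:P}, $[Q_1-K*P]\le Ce^{-\Lambda/2}L\Phi$.
\item Dropping the indicator from $P$ changes $K*P$ by a function $F$ with $[F]\le C\Lambda^{2B+4-m}L\Phi\le CU^{-2}L\Phi$. This follows from the first bound of Lemma \ref{lem:dec} and \eqref{eq:moderate}, since $|v-s|\ge2\Lambda$ for $v<\Lambda$ and $s\in I$.
\item By the second bound of Lemma \ref{lem:dec}, replacing $(K*P_s)(u-s,y)$ by $\vartheta_\Lambda(u-s)\Xi(u,y)$ makes an error $F$ with
\[
[F]\le CT^{-1}(\log U)^2e^{-d(s)\Omega(s)}L(s)\Phi(s,y)(1+|u-s|)^{-m}.
\]
\end{enumerate}
Let $\Theta(u)=\int_I\vartheta_\Lambda(u-s)\,ds$. This function and its derivative are bounded. It vanishes outside $[0,U]$ and equals $1$ on $[4\Lambda,U/3]$. For $u\ge0$ we have shown that
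\begin{equation}\label{eq:decomp}
Q=Q_0+\Theta\,\Xi+\mathcal{R},\qquad[\mathcal{R}]\le CL\Phi\,\{T^{-1}(\log U)^2\varrho(u)+U^{-2}\},
\end{equation}
where
\[
\varrho(u)=\int_I\frac{e^{-d(s)\Omega(s)}}{(1+|u-s|)^3}\,ds\le1 .
\]

\subsubsection{The Bayes risk difference}
By \eqref{eq:kappa}, $\cE[q\Phi]=O(L^2\Phi/T)$. So \eqref{eq:Q0}, \eqref{eq:Xi}, \eqref{eq:neg} and \eqref{eq:decomp} give, for all real $u$,
\[
|\cE[Q]|\le CT^{-1}(\log U)^2L^2\Phi\,(1+u_-)^{2B+2+m}.
\]
Use the lower bound for $D_0$ in \eqref{eq:Q0}, the identity $\int\Phi\,dy=\pi T\chi$, and the exponential decay of $L$ for $u<0$. The regions $u\le4\Lambda$ and $u\ge U/3$ then contribute to $\Delta(\Pi)$ at most
\[
CT^{-1}(\log U)^4(\Lambda^2+U^{2-2B\epsilon}),
\]
which tends to $0$.

For $4\Lambda\le u\le U/3$ we have $Q=Q^*+\mathcal{R}$. By \eqref{eq:Xi} and \eqref{eq:decomp}, this region contributes at most
\[
CT\int_0^\infty L\chi\,\{U_1^{-2}+T^{-2}(\log U)^4\varrho^2\}\,du
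\le CTU_1^{b-1}+C(\log U)^4\int_IL(s)\,T^{-1}e^{-2d(s)\Omega(s)}\,ds ,
\]
where we applied the Cauchy--Schwarz inequality to $\varrho$. The first term is at most $CU^{-\epsilon}$.

For the second term we use \eqref{eq:exponent}. For each $s$, either $a(s)=\bar a$, or $a(s)=a_j$ for a root with $|r_j-s|\le2\Lambda$. In the latter case $\Lambda\le r_j\le U$ and $L(s)\le Cr_j^b$. Each root accounts for a set of $s$ of length at most $4\Lambda$. Hence the second term is at most
\[
CU^{c_1\epsilon}\left\{\Sigma(U)+U^{1+b-(1-b)\lambda(\bar a)}\right\}.
\]
The last exponent is negative because $\bar a>b$. Since $\cI<0$, there are $\eta>0$ and $U_k\to\infty$, not depending on $\epsilon$, along which the expression in braces is at most $U_k^{-\eta}$. If $\epsilon$ was chosen with $c_1\epsilon<\eta$, then $\Delta(\Pi)\to0$ along this sequence.

\subsection{Proof of Parts 3 and 4 of Lemma \ref{lem:key}}\label{ap:equiv}
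\subsubsection{Part 3}
Put $A=\bar Q/q$, $B=|\cE[\bar Q]|/L^2$ and $J=\cE[\bar Q]^2/(L^2\bar D)$. As in Section \ref{ap:lower}, $|A'|\le CB$, $\int J\le C\bar\Delta$, and \eqref{eq:B} holds. For discrete $\Pi$, $A(u)\to0$ as $u\to\infty$. Since $b>1$, $\int_0^\infty du/L<\infty$. So $A^*=\sup_{u\ge0}A(u)$ satisfies $A^*\le C\{(A^*\bar\Delta)^{1/2}+\bar\Delta\}$. Hence $A(0)\le C\bar\Delta$, and $A(0)$ is the $\Pi$-integral of a positive function.

\subsubsection{Part 4}
We follow the method of \citet{BrownHwang1982}. With $\cL$ as in Section \ref{ap:lower}, let $\chi(u)=\{1-\cL(u_+)/\cL(U)\}_+$, so that $\bar Q=\int\chi(v)^2K(\tau)\,dM$. For fixed $u$ let $x=\{\bar D/(\alpha q+q')\}^{1/2}$. This is the root mean square of $\chi(v)$ under the probability measure proportional to $e^{-\tau}K(\tau)\,dM$. Since $\int(qK'-q'K)\,dM=0$,
\[
\cE[\bar Q]=\nu\int\{\chi(v)-x\}\{\chi(v)+x\}\{qK'(\tau)-q'K(\tau)\}\,dM .
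\]
Put $\tilde K=e^\tau(1+e^{-\tau})^2K$. We have $\int\{\chi(v)+x\}^2e^{-\tau}K\,dM\le4\bar D$. By Minkowski's inequality, $|x-\chi(u)|$ is at most the root mean square of $\chi(v)-\chi(u)$. The Cauchy--Schwarz inequality and \eqref{eq:mom} now give
\[
\frac{\cE[\bar Q]^2}{L^2\bar D}\le C\int\{\chi(v)-x\}^2\tilde K\,dM\le C\int\{\chi(v)-\chi(u)\}^2\tilde K\,dM .
\]
Further, since $b\le1$,
\[
|\chi(v)-\chi(u)|\le\frac{C(1+|u-v|)^4}{\cL(U)L(u_+)(1+u_+/U)^2}.
\]
By \eqref{eq:mom} and $U/L(U)\le\cL(U)$,
\[
\bar\Delta\le\frac C{\cL(U)^2}\left\{1+\int_0^\infty\frac{du}{L(u)(1+u/U)^4}\right\}\le\frac C{\cL(U)},
\]
which tends to $0$ as $U\to\infty$.

\subsection{Minimaxity under the prior \eqref{eq:minimaxprior}}\label{ap:minimax}
Let the subscript $0$ refer to $\varepsilon=0$, the harmonic prior. By \citet{Kubokawa1991}, $\phi_0$ increases to $c_{p,n}$ and
\[
\phi_0(w)=w\,\frac{\int_0^1x^{p/2-1}(1+wx)^{-\nu-1}dx}{\int_0^1x^{p/2-2}(1+wx)^{-\nu-1}dx}.
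\]
So $w\{\widehat R_{\phi_0}(w)-p\}\le-(p-2)\phi_0(w)\le-\min(1,w)/C$. The bounds that follow are uniform in $\xi$ and $b\in[0,1]$.

For $u\ge0$ we have $g/g_0=(1+\varepsilon u)^b\{1+O(\varepsilon(1+|u-v|))\}$. Hence, by \eqref{eq:mom} for $G_0$,
\[
q^{(k)}(u)=(1+\varepsilon u)^b\{q_0^{(k)}(u)+O(\varepsilon)\},\qquad k\le2 .
\]

For $u\le0$, let $F(r)$ be the convolution of $g-g_0$ with the standard normal density, evaluated at radius $r$. Since $|g-g_0|\le C\varepsilon(1+v)g_0$, we have $|F|+|F''|\le C\varepsilon$. Also $F'(0)=0$, so $|rF'(r)|\le C\varepsilon r^2$. Now $q-q_0$ is a constant times the convolution of $K$ with $e^{\beta V}F(r)$, where $r^2=2e^V$. So $q-q_0$ and its first two derivatives are $O(\varepsilon e^{\beta u})$, while $\beta(q-q_0)-(q-q_0)'$ and its derivative are $O(\varepsilon e^{(\beta+1)u})$.

By \eqref{eq:phi}, in both ranges $\phi-\phi_0$ and $w(\phi'-\phi_0')$ are $O(\varepsilon\min(1,w))$. Therefore $\widehat R_\phi<p$ for all small $\varepsilon$, and $\delta_\phi$ is minimax.

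\end{document}
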